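# Explicit Subconvexity for $\mathrm{GL}_2$ by Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wu's explicit subconvex bound for cuspidal representations of $\mathrm{GL}_2$ over a number field, without his hypothesis on twisted $L$-functions. The proof uses no regularized integral and no earlier subconvex bound. The saving comes from the decay of spherical matrix coefficients.

## 1. Introduction

### 1.1. Main Result

Let $F$ be a number field, $\mathbb A$ its adele ring, and $\pi$ a unitary cuspidal representation of $\mathrm{GL}_2(\mathbb A)$ with central character $\omega$. Write $C(\cdot)$ for analytic conductors and $\theta$ for an exponent towards the Ramanujan conjecture at all places. By [BB] we may and do take $\theta\le 7/64$.

Michel and Venkatesh [MV] lowered the exponent in the convex bound $L(1/2,\pi)\ll C(\pi)^{1/4+\epsilon}$ by an unspecified amount. For varying $\omega$, the explicit results include the following.

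1. Over $\mathbb Q$, in the level aspect, the savings $1/23041$, $1/1889$ and (for prime level) $1/128$ were obtained in [DFI2], [BHM] and [BK].
2. Wu [W2] works over any $F$. He assumes
$$L(\tfrac12,\pi'\otimes\chi)\ll C(\pi'_\infty)^B\,C(\pi'_{\rm fin})^{A+\epsilon}\,C(\chi)^{1/2-\delta'+\epsilon}$$
for cuspidal $\pi'$ on $\mathrm{PGL}_2$, spherical at infinity, whose finite ramification is disjoint from that of $\chi$. For $A\ge1/4$ and $0<\delta'\le(1-2\theta)/8$ he deduces
$$L(\tfrac12,\pi)\ll_{F,\epsilon}C(\pi)^{\frac14+\epsilon}\Big(\frac{C(\pi)}{C(\omega)}\Big)^{-\frac{1-2\theta}{40+32A}}C(\omega)^{-\frac{\delta'}{20+16A}}.\tag{1.1}$$
3. Yang [Y] proves the uniform saving $1/120$ over any $F$, by spectral reciprocity.

The proofs in [MV], [W2] and [Y] regularize an integral of four Eisenstein series and expand it spectrally. They then estimate the local weights and degenerate terms of the expansion, and insert a separately proved subconvex bound for twists by $\omega$. The two explicit versions also use a fourth moment bound. None of these steps is needed here.

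**Theorem 1.1.** *For every $\epsilon>0$,*
$$L(\tfrac12,\pi)\ll_{F,\epsilon}C(\pi)^{\frac14+\epsilon}\min\Big\{\Big(\frac{C(\pi)}{C(\omega)}\Big)^{-\frac{1-2\theta}{24}},\ C(\pi)^{-\frac{(1-2\theta)^2}{96(1-\theta)}}\Big\}.$$

**Corollary 1.2.** *The bound (1.1) holds unconditionally for all $A\ge1/4$ and $0<\delta'\le(1-2\theta)/8$.*

*Proof.* Since $\theta\le1/6$, the second entry of the minimum is at most $C(\pi)^{-(1-2\theta)/120}$. Taking the geometric mean with weights $3/8$ and $5/8$, we bound the minimum by
$$\big(C(\pi)/C(\omega)\big)^{-(1-2\theta)/48}\,C(\omega)^{-(1-2\theta)/192}.$$
This gives (1.1) for $A=1/4$ and $\delta'=(1-2\theta)/8$. As $1\le C(\omega)\ll C(\pi)$, the other cases follow, as do those with a larger $\theta$. ∎

**Remark 1.3.** For $\theta=7/64$ our uniform saving exceeds $1/141$. It lies between the unconditional saving $5/2048$ of [W2] and the saving $1/120$ of [Y]. The first entry of the minimum also occurs in [Y, Theorem B]. Our contribution is the proof.

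### 1.2. Geometric Intuition of the Method

Take $F=\mathbb Q$, and let $S(x)$ be a smooth sum of $\lambda_\pi(n)n^{-1/2}$ over $n\approx e^x$. Its square is a period of a cusp form against a product $VE$. Here $V$ is a fixed wave packet of Eisenstein series of level one, and $E$ is an incomplete Eisenstein series with character $\omega^{-1}$.

The pole of $\zeta(1+2i\tau)$ makes $V$ grow like $y^{1/2}$ in the cusp. We therefore replace $S^2$ by Laguerre's expression $S'^2-SS''$. This puts a factor $\tau^2$ into the packet and makes $V$ *bounded*. A second derivative test recovers $S$ with only a logarithmic loss.

The function $E$ is also bounded, because it lives on an embedded horoball. After amplification and Cauchy–Schwarz we must integrate $E(gt)\overline{E(g)}$ against a far translate of a bounded function. If $C(\omega)$ is small, mixing does this at once. Otherwise we unfold. The character $\omega$ cancels on the small Bruhat cell. On the big cell it becomes a character of the diagonal torus, and a second Cauchy–Schwarz removes it. Mixing then applies again.

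Several ideas are borrowed. The period method is that of [V] and [MV], and the amplifier is from [DFI1]. The second Cauchy–Schwarz is Venkatesh's argument for torus periods [V, §6], with ratios of primes as in [MV] and [W1]. The approximate invariance of archimedean Kirillov vectors comes from [MV]; see also [JN]. Wave packets stand in for Eisenstein series in [N] as well. We have not seen $S'^2-SS''$ used for this purpose, nor the torus argument applied directly to the big cell.

### 1.3. Organization of the Paper

In §2 we reduce Theorem 1.1 to three propositions. They are proved independently of one another in §3, §4 and §5.

## 2. Preliminaries and First Reductions

### 2.1. Notations and Conventions

Let $r=[F:\mathbb Q]$, let $\mathfrak d$ be the different, and put $D_F=\mathrm N\mathfrak d$ and $\Lambda_F(s)=D_F^{s/2}\prod_v\zeta_v(s)$. For $v\mid\infty$ put $r_v=[F_v:\mathbb R]$, so that $|x|_v=|x|^{r_v}$. If $L(s,\pi_v)=\prod\Gamma_{\mathbb R}(s+\mu_j)$, then $C(\pi_v)=\prod(1+|\mu_j|)$.

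Write $L(s,\pi)=\sum\lambda(\mathfrak n)\mathrm N\mathfrak n^{-s}$, $C=C(\pi)$ and $\mathcal L=\log C$. Let $\Sigma$ consist of the infinite places and the primes at which $\pi$ ramifies.

Fix a small $\epsilon>0$ and put $k=\lceil1/\epsilon\rceil$. Implied constants may depend on $F$ and $\epsilon$, so we may assume that $C$ is large. We write $Y\preccurlyeq Z$ for $|Y|\ll C^{c\epsilon}Z$, where $c$ depends only on $F$. For example, $O(1)^{|\Sigma|}\preccurlyeq1$.

Choose an idele $q$ with $q_v=1$ outside $\Sigma$ and
$$|q_v|_v^{-1}=C(\pi_v)\quad(v<\infty),\qquad |q_v|_v^{-1}=C(\pi_v)C^{10\epsilon}\quad(v\mid\infty).$$
Then $Q=|q|_{\mathbb A}^{-1}$ satisfies $C^{1+10\epsilon}\le Q\preccurlyeq C$.

Let $G=\mathrm{PGL}_2$, with Borel subgroup $\mathbf B=\mathbf N\mathbf T$, and give $X=G(F)\backslash G(\mathbb A)$ volume $1$. Let $\mathbf K=\prod\mathbf K_v$ be the standard maximal compact subgroup. Put
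$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad n_-(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Group elements act on functions by right translation. We write $\chi$ for $\chi\circ\det$, and $\mathrm{Eis}(f)(g)=\sum_{\gamma\in\mathbf B(F)\backslash G(F)}f(\gamma g)$.

The height is $\mathrm{Ht}=\prod\mathrm{Ht}_v$, where $\mathrm{Ht}_v(n(x)a(y)\kappa)=|y|_v$ for $\kappa\in\mathbf K_v$. Direct computation gives
$$\mathrm{Ht}_v(g)\mathrm{Ht}_v(wg)\le1,\qquad \mathrm{Ht}_{\mathfrak p}(g)\mathrm{Ht}_{\mathfrak p}(wg)\le\mathrm N\mathfrak p^{-2}\ \text{ if }g\notin\mathbf T(F_{\mathfrak p})\mathbf K_{\mathfrak p}.\tag{2.1}$$
By the Bruhat decomposition, $\mathrm{Ht}(g)\mathrm{Ht}(\gamma g)\le1$ for all $\gamma\in G(F)$ outside $\mathbf B(F)$.

### 2.2. Quoted Results

We use the prime ideal theorem and the basic theory of $\mathrm{GL}_2$: Whittaker and Kirillov models for the standard additive character, new vectors, Rankin–Selberg unfolding, and the functional equation. We also use two standard estimates.

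**Matrix coefficients.** The automorphic $L^2$-space with a given unitary central character is the sum of the cusp forms, the characters, and the continuous part [GJ]. The last is a direct integral of unitary principal series.

Let $g_v=1$ for almost all $v$. Write $g_v\in\mathbf K_va(y_v)\mathbf K_v$ modulo the center, with $|y_v|_v\ge1$, and put $\|g\|=|y|_{\mathbb A}$. Suppose that $\Phi_1,\Phi_2$ are $\mathbf K_v$-invariant wherever $g_v\ne1$, and that $\Phi_1$ is orthogonal to the characters. Then
$$|\langle g\Phi_1,\Phi_2\rangle|\ll\|g\|^{-1/2+\theta+\epsilon}\|\Phi_1\|_2\|\Phi_2\|_2.\tag{2.2}$$
If $\Phi_1$ lies in the continuous part, $\theta$ may be replaced by $0$. This is the usual bound for spherical functions, applied to each spectral component; see [V, §9] and [MV, §2.5].

**Rankin–Selberg convexity.** The convex bound for $L(s,\pi\times\tilde\pi)$ [Br] gives
$$\sum_{\mathfrak n}\frac{|\lambda(\mathfrak n)|^2}{\mathrm N\mathfrak n^{1+\epsilon}}\preccurlyeq1,\qquad \operatorname*{Res}_{s=1}\sum_{\mathfrak n}\frac{|\lambda(\mathfrak n)|^2}{\mathrm N\mathfrak n^{s}}\preccurlyeq1.\tag{2.3}$$
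In particular, $L(s,\pi)\preccurlyeq1$ on $\Re s=1+\epsilon$.

### 2.3. Two Automorphic Functions

The series $\mathrm E^*(u)=\Lambda_F(1+2u)\mathrm{Eis}(\mathrm{Ht}^{1/2+u})$ is even in $u$ and real for $u=i\tau\in i\mathbb R$. Its constant term is $\sum_\pm\Lambda_F(1\pm2u)\mathrm{Ht}^{1/2\pm u}$. Up to a constant depending only on $F$, the Whittaker function of $\mathrm E^*(i\tau)$ is $W_\tau=\prod W_{\tau,v}$, where
$$W_{\tau,v}(a(y))=|y|_v^{1/2}K_{ir_v\tau}(2\pi r_v|y|)\quad(v\mid\infty),$$
$$W_{\tau,v}(a(y))=|y|_v^{1/2}\sum_{\mathfrak{ab}=y\mathfrak d_v}(\mathrm N\mathfrak a/\mathrm N\mathfrak b)^{i\tau}\quad(v<\infty).$$
Define
$$V=\int_{\mathbb R}\tau^2e^{-2\tau^2}\,\mathrm E^*(i\tau)\,d\tau.$$
This wave packet is real, is $\mathbf K$-invariant, and lies in the continuous part of $L^2(X)$.

**Lemma 2.1.** *The function $V$ is bounded.*

*Proof.* Work on a Siegel set. The non-constant Fourier terms have bounded sum, since $|W_\tau|\le|W_0|$. The constant term is a multiple of $\int_{(0)}u^2e^{2u^2}\Lambda_F(1+2u)\mathrm{Ht}^{1/2+u}\,du$, whose integrand is regular at $u=0$. Move the contour to $\Re u=-1$. The pole at $u=-1/2$ gives a constant, and the new integral is $O(\mathrm{Ht}^{-1/2})$. ∎

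For $v\mid\infty$, fix a smooth function $\beta_v$ on $F_v$, supported in $|x|\le1$, with integral $1$ and with vanishing moments of degrees $1,\dots,k-1$. If $g\in\mathrm{GL}_2(\mathbb A)$ has bottom row $(c,d)$, put
$$\delta(g)_v=\begin{cases}c_v&\text{if }v<\infty\text{ and }|c_v|_v>|d_v|_v,\\ d_v&\text{otherwise,}\end{cases}$$
$$\mathrm{ht}(g)=\frac{|\det g|_{\mathbb A}}{|\delta(g)|_{\mathbb A}^2},\qquad b(g)=\prod_{v\mid\infty}\beta_v(c_v/d_v).$$
Products containing $b$ are taken to vanish when an archimedean $d_v$ is $0$. On the support of $b$ we have $\mathrm{Ht}\le\mathrm{ht}\le2^r\mathrm{Ht}$.

Call $h$ *admissible* if it is smooth, is supported in $[2^{r+2},2^{r+4}]$, and satisfies $h^{(j)}\ll_j1$ for all $j\ge0$. For such $h$ and for $H>0$, put
$$f_s=\omega(\delta)^{-1}\,b\,\mathrm{ht}^{1/2+s},\qquad f_{h,H}=\omega(\delta)^{-1}\,b\,h(\mathrm{ht}/H).$$
Both functions are left $\mathbf B(F)\mathbf N(\mathbb A)$-invariant and have central character $\omega^{-1}$. For smooth $\varphi\in\pi$ and $\Re s>1/2$, define
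$$\mathcal R(s)=\int_X(\varphi V)(ga(q))\,\mathrm{Eis}(f_s)(g)\,dg,\qquad I(h,H)=\int_X(\varphi V)(ga(q))\,\mathrm{Eis}(f_{h,H})(g)\,dg.$$

### 2.4. Proof of Main Result: First Reduction

Put
$$\Gamma_k(s)=e^{s^2}D_F^{s/2}\prod_{v\mid\infty}\zeta_v(k+s),\qquad \xi(s)=\Gamma_k(s)L(\tfrac12+s,\pi),$$
$$S(x)=\frac1{2\pi i}\int_{(0)}\xi(s)e^{sx}\,ds,\qquad \mathcal D=S'^2-SS''.$$
Our parameters are
$$M=C^{\frac{1-2\theta}{8(1-\theta)}},\qquad \Delta=\min\big\{(C/C(\omega))^{-1/2+\theta},\ M^{-1+2\theta}\big\},\qquad K=\Delta^{-1/3}.$$

**Proposition 2.2.** *There are a smooth $\varphi\in\pi$, spherical outside $\Sigma$, and a constant $c_\pi>0$, with $\|\varphi\|_2\preccurlyeq1$ and $c_\pi^{\pm1}\preccurlyeq1$, such that on $\Re s=1/2+\epsilon$*
$$e^{2s^2}L(1+2s,\omega)\mathcal R(s)=c_\pi Q^{s-1/2}\Big(\int_{\mathbb R}\tau^2\xi(s+i\tau)\xi(s-i\tau)\,d\tau+O\big(C^{-3}|e^{2s^2}|\big)\Big).$$

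**Proposition 2.3.** *If $\varphi$ is spherical outside $\Sigma$, $h$ is admissible and $1\le H\le K$, then $I(h,H)\preccurlyeq(HK)^{-1/2}\|\varphi\|_2$.*

**Proposition 2.4.** *We have*
$$|L(\tfrac12,\pi)|^2\ll\mathcal L^4\Big(1+\max_{0\le x\le(1/2+3\epsilon)\mathcal L}|\mathcal D(x)|\Big).$$

*Proof of Theorem 1.1.* Take $\varphi$ from Proposition 2.2. By that proposition and (2.3), $\mathcal R(s)\preccurlyeq1$ on $\Re s=1/2+\epsilon$. Mellin inversion gives, for admissible $h$ and all $H>0$,
$$I(h,H)\preccurlyeq H^{-1-\epsilon}.\tag{2.4}$$

Let $0\le x\le(1/2+3\epsilon)\mathcal L$, so that $e^{2x}/Q\le C^{-4\epsilon}$. The function $\mathcal D(x)$ is a double integral of $-\frac12(s_1-s_2)^2\xi(s_1)\xi(s_2)e^{(s_1+s_2)x}$. Move both contours to real part $1/2+\epsilon$ and substitute $s_1=s+i\tau$, $s_2=s-i\tau$. Proposition 2.2 gives
$$\mathcal D(x)\preccurlyeq1+C^{1/2}\Big|\int_{(1/2+\epsilon)}e^{2s^2}L(1+2s,\omega)\,(e^{2x}/Q)^s\,\mathcal R(s)\,ds\Big|.$$
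The inverse Mellin transform
$$\eta(y)=\frac1{2\pi i}\int_{(1)}e^{2s^2}L(1+2s,\omega)y^s\,ds=\frac1{\sqrt{8\pi}}\sum_{\mathfrak a}\frac{\omega(\mathfrak a)}{\mathrm N\mathfrak a}\exp\Big(-\frac18\log^2\frac y{\mathrm N\mathfrak a^2}\Big)$$
satisfies $(y\partial_y)^j\eta(y)\ll_j\min(1,y^k)$. The series gives the first bound, and a shift to $\Re s=k$ gives the second. A dyadic partition of unity therefore yields
$$y^{1/2}\eta(e^{2x}y/Q)=\sum_{H\in2^{\mathbb Z}}\min(1,H^kC^{-4})\,H^{1/2}h_H(y/H)$$
with every $h_H$ admissible. Hence
$$\mathcal D(x)\preccurlyeq1+C^{1/2}\sum_{H\in2^{\mathbb Z}}\min(1,H^kC^{-4})\,H^{1/2}|I(h_H,H)|.$$
Use Proposition 2.3 for $1\le H\le K$, and (2.4) for all other $H$. We get $\mathcal D(x)\preccurlyeq C^{1/2}K^{-1/2}$. Proposition 2.4 now gives $L(1/2,\pi)\preccurlyeq C^{1/4}\Delta^{1/12}$, which is the theorem. ∎

## 3. Local Choices and Estimations

We prove Proposition 2.2. Let $\Re s=1/2+\epsilon$, and let $\varphi$ have Whittaker function $\prod W_v$, with $W_v$ chosen below. By unfolding, $\mathcal R(s)$ is a positive constant depending on $F$ times
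$$\int_{\mathbb R}\tau^2e^{-2\tau^2}\prod_vZ_v\,d\tau,\qquad Z_v=\int_{\mathbf N(F_v)\backslash G(F_v)}(W_v\overline{W_{\tau,v}})(ga(q_v))\,f_{s,v}(g)\,dg.\tag{3.1}$$
At finite places we give $\mathfrak o_v$, $\mathfrak o_v^\times$ and $\mathbf K_v$ volume $1$. Put
$$\Upsilon_v(x)=\int_{F_v^\times}(W_v\overline{W_{\tau,v}})(a(y)n_-(x))\,|y|_v^{s-1/2}\,d^\times y.$$
We shall use the identity $a(y)n_-(x)a(q_v)=a(yq_v)n_-(q_vx)$.

### 3.1. Non-Archimedean Places

Let $v=\mathfrak p$, with uniformizer $\varpi$. Take for $W_v$ the new vector, normalized by $W_v(a(y))=|y|_v^{1/2}\lambda(y\mathfrak d_v)$.

**Lemma 3.1.** *Let $\epsilon_v=(1+\mathrm N\mathfrak p^{-1})^{-1}$ for $v\in\Sigma$, and $\epsilon_v=1$ otherwise. Then*
$$Z_v=\epsilon_v\,|q_v|_v^{1/2-s}\,\mathrm N\mathfrak d_v^{1/2+s}\,\frac{L(\frac12+s+i\tau,\pi_v)L(\frac12+s-i\tau,\pi_v)}{L(1+2s,\omega_v)}.$$

*Proof.* For $v\notin\Sigma$ this is the unramified Rankin–Selberg identity.

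Let $v\in\Sigma$. Split $f_{s,v}=f^++f^-$ according as $|c|_v\le|d|_v$ or not. The support of $f^+$ is parametrized by $a(y)n_-(x)$ with $x\in\mathfrak o_v$, and the measure is $\epsilon_v|y|_v^{-1}d^\times y\,dx$. Since $\Upsilon_v$ is constant on $q_v\mathfrak o_v$, the contribution of $f^+$ is $\epsilon_v|q_v|_v^{1/2-s}\Upsilon_v(0)$. Here $\lambda(\mathfrak p^j)=\lambda(\mathfrak p)^j$, so
$$\Upsilon_v(0)=\mathrm N\mathfrak d_v^{1/2+s}\prod_\pm L(\tfrac12+s\pm i\tau,\pi_v).$$

If $\omega_v$ is ramified, then $f^-(ga(u))=\omega_v(u)^{-1}f^-(g)$ for $u\in\mathfrak o_v^\times$. The rest of the integrand is invariant under $a(u)$, so $f^-$ contributes $0$.

If $\omega_v$ is unramified, the definition of $\delta$ gives
$$f^-(g)+\omega_v(\varpi)|\varpi|_v^{1+2s}f^+(g)=\omega_v(\varpi)|\varpi|_v^{1/2+s}f_{s,v}(ga(\varpi)).$$
The right side contributes $0$ to $Z_v$. Indeed, after a change of variable it pairs $W_v$ with $\overline{W_{\tau,v}(g)}f_{s,v}(ga(\varpi/q_v))$. This function is invariant under the subgroup of $\mathbf K_v$ defined by $c\in\varpi^{-1}q_v\mathfrak o_v$, and the new vector has average zero over that subgroup. So $Z_v$ is the contribution of $f^+$ multiplied by $1-\omega_v(\varpi)|\varpi|_v^{1+2s}$. ∎

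### 3.2. Archimedean Places

The Kirillov model contains $C_c^\infty(F_v^\times)$, and its invariant norm is that of $L^2(F_v^\times)$. Take $W_v(a(y))=|y|_v^k\,\phi(\log|y|)$. Here $\phi$ is smooth with derivatives $O_j(1)$, equals $1$ on $[-\mathcal L,2\log\mathcal L]$, and vanishes at distance at least $1$ from this interval.

**Lemma 3.2.** *We have $\|W_v\|\preccurlyeq1$ and, for a constant $\epsilon_v>0$ depending only on $F_v$,*
$$Z_v=\epsilon_v|q_v|_v^{1/2-s}\Big(\zeta_v(k+s+i\tau)\zeta_v(k+s-i\tau)+O\big(C^{-4}(1+|\tau|)^{k+1}\big)\Big).$$

*Proof.* In the Kirillov model, the generator of $\mathbf N$ acts by $2\pi iy$ and that of $\mathbf T$ by $y\partial_y$. The Casimir relation then shows that the generator $Y$ of the group $n_-(x)$ acts by
$$-(2\pi iy)^{-1}(y\partial_y-\tfrac12-\nu_1)(y\partial_y-\tfrac12-\nu_2),$$
where $(\nu_1,\nu_2)$ is the infinitesimal character. At a complex place there are two such generators, one in $y$ and one in $\bar y$, each with its own pair $(\nu_1,\nu_2)$. In every case $(1+|\nu_1|)(1+|\nu_2|)\ll C(\pi_v)^{1/r_v}$.

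Let $Y^j$ denote any product of $j\le k$ of these generators. The factor $|y|_v^k$ absorbs the resulting $|y|^{-j}$, so
$$\|Y^jW_v\|\ll C(\pi_v)^{j/r_v}\mathcal L^{O(1)}.$$
The same bound holds for $n_-(x)Y^jW_v$, by unitarity.

Next, $|y|_v^\epsilon\ll1+|y|$, and multiplication by $y$ comes from the Lie algebra. So for $|x|\le1$ the norm of $|y|_v^\epsilon\,n_-(x)Y^jW_{\tau,v}$ is bounded by a Sobolev norm of $W_{\tau,v}$ of order $k+1$. That norm is $O((1+|\tau|)^{k+1})$.

By Cauchy–Schwarz, the derivatives of $\Upsilon_v$ of order $k$ on $|x|\le1$ are therefore $\ll C(\pi_v)^{k/r_v}\mathcal L^{O(1)}(1+|\tau|)^{k+1}$. Moreover $|q_v|^kC(\pi_v)^{k/r_v}\le C^{-5}$. Taylor's formula and the vanishing moments of $\beta_v$ give
$$\int_{F_v}\beta_v(x)\Upsilon_v(q_vx)\,dx=\Upsilon_v(0)+O\big(C^{-4}(1+|\tau|)^{k+1}\big).$$
In the coordinates $a(y)n_-(x)$, the left side is a fixed multiple of $|q_v|_v^{s-1/2}Z_v$.

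Finally, removing $\phi$ from $\Upsilon_v(0)$ costs $O(C^{-4})$, since $|K_{ir_v\tau}|\le K_0$. What remains is $\int K_{ir_v\tau}(2\pi r_v|y|)\,|y|_v^{k+s}\,d^\times y$, a fixed multiple of $\zeta_v(k+s+i\tau)\zeta_v(k+s-i\tau)$. ∎

Insert both lemmas into (3.1), and bound the $L$-values in the error term by (2.3). This gives the formula of Proposition 2.2. By the Rankin–Selberg method, $\|\varphi\|_2^2$ is a constant depending on $F$ times the residue in (2.3) times $\prod_{v\mid\infty}\|W_v\|^2$. Hence $\|\varphi\|_2\preccurlyeq1$. ∎

## 4. Global Estimations

We prove Proposition 2.3. Write $\rho=b\,h(\mathrm{ht}/H)$, $f=\omega(\delta)^{-1}\rho$ and $E=\mathrm{Eis}(f)$.

Let $\mathcal H=\{\mathrm{Ht}>H\}$, and let $\Omega$ be its image in $X$. Since $H\ge1$, the map $\mathbf B(F)\backslash\mathcal H\to\Omega$ is bijective, and $\operatorname{vol}\Omega\ll H^{-1}$. As $f$ is supported in $\{\mathrm{Ht}\ge4H\}$, we have $E\ll1_\Omega$.

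Unfolding shows that $E$ is orthogonal to the cusp forms. If $\chi^2=\omega^{-1}$, it also shows that $\langle E,\chi\rangle$ is a fixed multiple of
$$\int_{\mathbf K}\int_{F^\times\backslash\mathbb A^\times}f(a(y)\kappa)\,\overline{\chi(y\det\kappa)}\,|y|_{\mathbb A}^{-1}\,d^\times y\,d\kappa.$$
This vanishes unless $\chi=|\cdot|_{\mathbb A}^{iu}$. In that case $\omega$ determines $u$, and $C(\omega)\asymp(1+|u|)^r$. Integrating by parts $r$ times, we obtain
$$E=E^0+E^1,\qquad\|E^1\|_\infty\ll H^{-1}C(\omega)^{-1},\qquad\|E^0\|_2^2\ll H^{-1},\tag{4.1}$$
where $E^0$ lies in the continuous part and $E^1$ is a multiple of a character.

Put $P(g)=V(ga(q))E^0(g)$. Then $\|P\|_2^2\ll H^{-1}$ by Lemma 2.1. Since $V$ is orthogonal to cusp forms, $E^1$ contributes nothing to $I(h,H)$. Thus $I(h,H)=\langle P,\overline{a(q)\varphi}\rangle$.

**Lemma 4.1.** *Let $\mathfrak l$ be an integral ideal prime to $\Sigma$, of norm $\ell\in[K^2,16K^4]$. Let $t=a(l)$, where the idele $l$ generates $\mathfrak l$ and equals $1$ at all places not dividing $\mathfrak l$. Then*
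$$\langle tP,P\rangle\preccurlyeq H^{-1}(\ell^{-1}+\Delta).$$

We first deduce the proposition. The lemma is proved in §§4.2–4.5.

### 4.1. Amplification

Normalize the Hecke operators $T(\mathfrak l)$ outside $\Sigma$ to be self-adjoint, with $T(\mathfrak p^i)T(\mathfrak p^j)=\sum_{e=0}^{\min(i,j)}T(\mathfrak p^{i+j-2e})$. Their eigenvalues $\mu(\mathfrak l)$ on $\overline{a(q)\varphi}$ satisfy $\mu(\mathfrak p)^2-\mu(\mathfrak p^2)=1$.

Since $K$ exceeds a fixed power of $C$, there are $e\in\{1,2\}$ and a set $\mathcal Q$ of $\gg K/\log K$ primes outside $\Sigma$, with norms in $(K,2K]$, on which $|\mu(\mathfrak p^e)|\ge1/2$. Put
$$\mathcal A=|\mathcal Q|^{-1}\sum_{\mathfrak p\in\mathcal Q}\operatorname{sgn}\mu(\mathfrak p^e)\,T(\mathfrak p^e).$$
By Cauchy–Schwarz, $|I(h,H)|^2\le4\|\varphi\|_2^2\,\langle\mathcal A^2P,P\rangle$.

The operator $\mathcal A^2$ is $|\mathcal Q|^{-1}$ plus a combination of operators $T(\mathfrak l)$, with coefficients of total size $O(1)$. Each $\mathfrak l$ is a product of two or four primes of $\mathcal Q$. Split $T(\mathfrak l)$ into double cosets, indexed by the factorizations $\mathfrak l=\mathfrak e^2\mathfrak m$. Each $\mathfrak m$ is either trivial or covered by Lemma 4.1, so
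$$\langle T(\mathfrak l)P,P\rangle\preccurlyeq\frac1{H\,\mathrm N\mathfrak l^{1/2}}\sum_{\mathfrak l=\mathfrak e^2\mathfrak m}\mathrm N\mathfrak m\,(\mathrm N\mathfrak m^{-1}+\Delta)\ll H^{-1}(K^{-1}+K^2\Delta).$$
As $\Delta=K^{-3}$, we get $\langle\mathcal A^2P,P\rangle\preccurlyeq(HK)^{-1}$. This is Proposition 2.3.

### 4.2. Mixing

Let $z$ be an idele equal to $1$ outside $\Sigma$. We use only $z=1$ and $z=z_\omega$, where $|z_{\omega,v}|_v=C(\omega_v)^{-1}$. Let $e_1,\dots,e_r$ be a union of real bases of the $F_v$, $v\mid\infty$, and put $\partial_j\Phi(g)=\frac d{du}\Phi(gn(uze_j))|_{u=0}$.

Call $\Phi$ *$z$-regular* if it is right invariant under $n(z_v\mathfrak o_v)$ for all finite $v\in\Sigma$, and if $\Phi$ and its derivatives of order at most $r$ in the $\partial_j$ are $O(1)$. This property is preserved by products, by left translations, and by right translations at places outside $\Sigma$.

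**Lemma 4.2.** *The function $\rho$ is $1$-regular, and $f$ is $z_\omega$-regular.*

*Proof.* Right translation by $n(x)$ sends $(c,d)$ to $(c,d+cx)$.

Let $v$ be finite. Then $\rho$ is $\mathbf K_v$-invariant, and so is $f$ if $\omega_v$ is unramified. If $\omega_v$ is ramified and $x\in z_v\mathfrak o_v$, then $\delta_v$ changes by a factor in $1+z_v\mathfrak o_v\subset\ker\omega_v$.

Let $v\mid\infty$ and put $u=c_v/d_v$, so that $|u|\le1$ on the support. Then $u$ becomes $u/(1+xu)$ and $\mathrm{ht}$ is multiplied by $|1+xu|_v^{-2}$. Both expressions have bounded derivatives at $x=0$. The phase is multiplied by $\omega_v(1+xu)^{-1}$, whose derivatives of order $j$ there are $O(C(\omega_v)^{j/r_v})$. ∎

**Lemma 4.3.** *Let $\Psi\in L^2(X)$ be orthogonal to the characters and $\mathbf K_v$-invariant for $v\in\Sigma$. Let $\Phi$ be a $z$-regular function on $X$ whose support has volume at most $m$. Then*
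$$\int_X\Psi(ga(q))\Phi(g)\,dg\preccurlyeq m^{1/2}\,(C|z|_{\mathbb A})^{-1/2+\theta}\,\|\Psi\|_2.$$

*Proof.* Define a probability measure $\nu$ on $\prod_{v\in\Sigma}F_v$ as follows. At finite $v$ it is Haar measure on $\mathfrak o_v$. At infinity it is $e^{-\sum u_j}du$ on the cone $\{\sum u_je_j:u_j\ge0\}$. Put $\Phi'=\prod_j(1-\partial_j)\Phi$, so that $\|\Phi'\|_2\ll m^{1/2}$. Integration by parts gives $\Phi=\int n(zx)\Phi'\,d\nu(x)$. The integral in the lemma therefore equals
$$\int_X\Psi'(ga(q))\Phi'(g)\,dg,\qquad\Psi'=\int n(-zx/q)\Psi\,d\nu(x).$$
Put $\alpha=1-2\theta-2\epsilon$. Since $\|n(x)\|\gg\prod_{v\in\Sigma}|x_v|_v^2$, the bound (2.2) gives
$$\|\Psi'\|_2^2\ll\|\Psi\|_2^2\,(Q|z|_{\mathbb A})^{-\alpha}\iint\prod_{v\in\Sigma}|x_v-x_v'|_v^{-\alpha}\,d\nu(x)\,d\nu(x').$$
The double integral is $O(1)^{|\Sigma|}\preccurlyeq1$, because $\alpha\le1-2\epsilon$. Cauchy–Schwarz finishes the proof. ∎

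### 4.3. One-dimensional Contribution

A function on $X$ invariant under $\mathbf K\cap\mathbf T(\mathbb A)$ can correlate only with everywhere unramified quadratic characters. There are $O(1)$ of these, and they are $\mathbf K$-invariant. So we may write
$$tV\cdot\overline V=\Psi+\sum_\chi\langle tV,\chi V\rangle\,\chi,$$
where $\Psi$ is $O(1)$, orthogonal to the characters, and $\mathbf K_v$-invariant for $v\nmid\mathfrak l$.

Each $\chi$ contributes $\pm\langle tV,\chi V\rangle\langle tE^0,\chi E^0\rangle$ to $\langle tP,P\rangle$. Both $V$ and $E^0$ lie in the continuous part, so this is $\preccurlyeq\ell^{-1}H^{-1}$ by (2.2). It remains to prove
$$J:=\int_X\Psi(ga(q))\,E^0(gt)\overline{E^0(g)}\,dg\preccurlyeq H^{-1}\Delta.\tag{4.2}$$

We need one volume bound. The unfolding used for $E$ shows that $1_\Omega-\operatorname{vol}\Omega$ lies in the continuous part. By (2.2) and $H\le K\le\ell^{1/2}$,
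$$m:=\operatorname{vol}(\Omega\cap\Omega t^{-1})=\langle t1_\Omega,1_\Omega\rangle\preccurlyeq H^{-2}+\ell^{-1/2}H^{-1}\ll H^{-2}.\tag{4.3}$$

### 4.4. Central Character of Small Conductor

The function $tE\cdot\overline E$ is $z_\omega$-regular and supported in $\Omega\cap\Omega t^{-1}$. By (4.1), it differs from $tE^0\cdot\overline{E^0}$ by $H^{-1}C(\omega)^{-1}$ times a $z_\omega$-regular function. Lemma 4.3 and (4.3) give
$$J\preccurlyeq H^{-1}(C/C(\omega))^{-1/2+\theta}.$$
This proves (4.2) when $C/C(\omega)\ge M^2$.

### 4.5. Central Character of Large Conductor

Now let $C/C(\omega)<M^2$. Then $\Delta=M^{-1+2\theta}$, and $\ell\le16M^{4/3}\le M^2$. Also $C(\omega)^{-1}\le\Delta$, since $M\le C^{1/8}$. By (4.1) we may therefore replace $E^0$ by $E$ in $J$.

The group $G(F)$ has two orbits on $(\mathbf B(F)\backslash G(F))^2$, with stabilizers $\mathbf B(F)$ and $\mathbf T(F)$. Hence
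$$E(gt)\overline{E(g)}=\mathrm{Eis}(tf\cdot\bar f)(g)+\sum_{\gamma\in\mathbf T(F)\backslash G(F)}\mathcal F(\gamma g),\qquad\mathcal F(g)=f(wgt)\overline{f(g)}.$$

**The small cell.** In $tf\cdot\bar f$ the phases at the places of $\Sigma$ cancel. So the first term is $1$-regular, and it is supported in $\Omega\cap\Omega t^{-1}$. By Lemma 4.3 it contributes $\preccurlyeq H^{-1}C^{-1/2+\theta}\le H^{-1}\Delta$.

**The big cell.** The second term contributes
$$J_1=\int_{\mathbf T(F)\backslash G(\mathbb A)}\Psi(ga(q))\mathcal F(g)\,dg.$$
Let $\mathcal H'=\{g\in\mathcal H:wgt\in\mathcal H\}$, which contains the support of $\mathcal F$. If $g$ and $\gamma g$ both lie in $\mathcal H'$, with $\gamma\in G(F)$, then $\gamma\in\mathbf B(F)\cap w\mathbf B(F)w=\mathbf T(F)$. So $\mathbf T(F)\backslash\mathcal H'$ injects into $\Omega\cap\Omega t^{-1}$, and has volume at most $m$.

Let $\mathcal P$ be the set of primes outside $\Sigma$, prime to $\mathfrak l$, with norm in $(M,2M]$. Then $|\mathcal P|\gg M/\log M$. Put $\mathbf K_{\mathcal P}=\prod_{\mathfrak p\in\mathcal P}\mathbf K_{\mathfrak p}$ and
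$$\mathcal G=\{g\in G(\mathbb A):g_{\mathfrak p}\in\mathbf T(F_{\mathfrak p})\text{ for all }\mathfrak p\in\mathcal P\}.$$
On $\mathcal H'$ we have $\mathrm{Ht}(g)\mathrm{Ht}(wg)\ge\ell^{-1}\mathrm{Ht}(g)\mathrm{Ht}(wgt)>M^{-2}$. By (2.1), $\mathcal H'\subset\mathcal G\mathbf K_{\mathcal P}$.

Normalize Haar measure on $\mathcal G$ by giving $\mathbf T(\mathfrak o_{\mathfrak p})$ the mass of $\mathbf K_{\mathfrak p}$ for $\mathfrak p\in\mathcal P$. Let $U\subset\mathbf K_{\mathcal P}$ be an open subgroup containing these $\mathbf T(\mathfrak o_{\mathfrak p})$. For right $U$-invariant integrands,
$$\int_{\mathbf T(F)\backslash\mathcal G}=[\mathbf K_{\mathcal P}:U]\int_{\mathbf T(F)\backslash\mathcal GU}.\tag{4.4}$$
The case $U=\mathbf K_{\mathcal P}$ shows that $J_1$ may be taken over $\mathbf T(F)\backslash\mathcal G$. It also shows that $\mathbf T(F)\backslash(\mathcal H'\cap\mathcal G)$ has measure at most $m$.

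Let $\sigma=a(\varpi_{\mathfrak p}/\varpi_{\mathfrak p'})$ with $(\mathfrak p,\mathfrak p')\in\mathcal P^2$, and let $\mathbb E$ denote the average over such pairs. Each $\sigma$ is central in $\mathcal G$, so
$$J_1=\int_{\mathbf T(F)\backslash\mathcal G}\mathbb E_\sigma\,(\sigma\Psi)(ga(q))\,\mathcal F(\sigma g)\,dg.$$
Left translation by $\sigma$ changes $\mathrm{Ht}(g)$ and $\mathrm{Ht}(wgt)$ by factors in $[1/2,2]$. Thus $\mathcal F(\sigma\,\cdot)$ is still supported in $\mathcal H'$. By Cauchy–Schwarz,
$$|J_1|^2\le m\,\mathbb E_{\sigma,\sigma'}J_{\sigma,\sigma'},\qquad J_{\sigma,\sigma'}=\int_{\mathbf T(F)\backslash\mathcal G}\Theta(ga(q))\,\mathcal F(\sigma g)\overline{\mathcal F(\sigma'g)}\,dg,$$
where $\Theta=\sigma\Psi\cdot\overline{\sigma'\Psi}$.

We have $\delta(a(y)g)=\delta(g)$ and $\delta(wa(y)g)=y\,\delta(wg)$. So the phases in $\mathcal F(\sigma g)\overline{\mathcal F(\sigma'g)}$ multiply to a *constant*. What remains is a product of four translates of $\rho$ or $\bar\rho$, which is $1$-regular.

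Apply (4.4) with $U=\mathbf K_{\mathcal P}\cap\sigma\mathbf K_{\mathcal P}\sigma^{-1}\cap\sigma'\mathbf K_{\mathcal P}\sigma'^{-1}$, whose index $\iota$ is $O(M^4)$. Since $\mathbf T(F)\backslash\mathcal H'$ injects into $X$, we get
$$J_{\sigma,\sigma'}=\iota\int_X\Theta(ga(q))\Phi(g)\,dg,$$
where $\Phi$ is $1$-regular and has support of volume at most $m/\iota\le1/\iota$.

The function $\Theta$ is bounded. It is invariant under $\mathbf K\cap\mathbf T(\mathbb A)$ and under $\mathbf K_v$ for $v\in\Sigma$. By (2.2), its $O(1)$ character components satisfy
$$|\langle\Theta,\chi\rangle|=|\langle\sigma'^{-1}\sigma\Psi,\chi\Psi\rangle|\preccurlyeq\|\sigma'^{-1}\sigma\|^{-1/2+\theta}.$$
Estimate their contribution trivially, and apply Lemma 4.3 to the rest of $\Theta$. This gives
$$J_{\sigma,\sigma'}\preccurlyeq\|\sigma'^{-1}\sigma\|^{-1/2+\theta}+M^2C^{-1/2+\theta}.$$
The element $\sigma'^{-1}\sigma$ has two primes in its numerator and two in its denominator. For $j=0,1,2$, exactly $j$ pairs cancel with probability $\preccurlyeq M^{-j}$, and then $\|\sigma'^{-1}\sigma\|\ge M^{4-2j}$. So the first term has average $\preccurlyeq M^{-2+4\theta}=\Delta^2$. The second term equals $\Delta^2$ by the choice of $M$.

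By (4.3), $|J_1|^2\preccurlyeq H^{-2}\Delta^2$. This proves (4.2), and hence Lemma 4.1. ∎

## 5. Complements: Recovering the Central Value

We prove Proposition 2.4. Move the contour defining $S$ to $\Re s=1$, and to $\Re s=-1$, where the functional equation applies. This gives $S(x)\ll\min(e^x,Ce^{-x})$. By Fourier inversion and Cauchy–Schwarz,
$$|L(\tfrac12,\pi)|^2\ll\Big|\int_{\mathbb R}S(x)\,dx\Big|^2\ll1+\mathcal L\|S\|_2^2.\tag{5.1}$$

### 5.1. The Center of Mass

By the functional equation, $\xi(it)=e^{-i\vartheta(t)}Z(t)$ with $Z$ real. Here $\vartheta$ is, up to a constant, a continuous argument of
$$\big(D_F^2\,C(\pi_{\rm fin})\big)^{it/2}L(\tfrac12+it,\pi_\infty)\big/\Gamma_k(it).$$
Stirling's formula gives $\vartheta'(t)\le\frac12\mathcal L+O(\log(2+|t|))$. The convex bound gives $\xi(it)\ll Ce^{-t^2/2}$, so the range $|t|>\mathcal L$ is negligible below. By Plancherel, and since $\int ZZ'=0$,
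$$\int_{\mathbb R}x|S(x)|^2dx=\frac1{2\pi}\int_{\mathbb R}\vartheta'(t)Z(t)^2dt\le\frac{1+\epsilon}2\,\mathcal L\,\|S\|_2^2+O(1).$$
Put $x_1=(1/2+\epsilon)\mathcal L$ and $\mathsf M=\max_{[0,x_1]}|S|$. Then
$$\frac\epsilon2\,\mathcal L\,\|S\|_2^2\le\int_{\mathbb R}(x_1-x)|S(x)|^2dx+O(1)\le\mathcal L^2\mathsf M^2+O(\mathcal L),$$
that is,
$$\|S\|_2^2\ll1+\mathcal L\,\mathsf M^2.\tag{5.2}$$

### 5.2. The Second Derivative Test

If $\mathsf M\le1$, then (5.1) and (5.2) finish the proof. Otherwise (5.2) provides a point $x_2\in[x_1+\epsilon\mathcal L,\,x_1+2\epsilon\mathcal L]$ with $|S(x_2)|<e^c\,\mathsf M$, where $c\ge1$ depends only on $F$ and $\epsilon$. Let $x_0$ maximize
$$u(x)=\log|S(x)|+c\Big(\frac{x-x_2}{\epsilon\mathcal L}\Big)^2$$
on $[0,x_2]$. At a point of $[0,x_1]$ where $|S|=\mathsf M$, we have $u\ge\log\mathsf M+c>u(x_2)$. Hence $x_0\ne x_2$. The quadratic term is at most $c/\epsilon^2$, so $|S(x_0)|\gg\mathsf M$.

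If $x_0=0$, then $\mathsf M\ll1$. Otherwise $u''(x_0)\le0$, which says that
$$\Re\,\frac{\mathcal D(x_0)}{S(x_0)^2}\ge\frac{2c}{(\epsilon\mathcal L)^2}.$$
In both cases $\mathsf M^2\ll1+\mathcal L^2|\mathcal D(x_0)|$, and $0\le x_0\le(1/2+3\epsilon)\mathcal L$. Together with (5.1) and (5.2), this proves Proposition 2.4. ∎
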